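# Single-spin aging at arbitrary coupling and the anomalous response of the Viana–Bray model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the heat-bath dynamics of Ising models with finite connectivity after a quench, without any ansatz on the aging regime. First, we prove that the aging correlation and response of a local observable do not change when it is replaced by its local Gibbs average. This gives relations between single-spin fluctuation-dissipation plots that are exact at any coupling strength. In the Viana–Bray model they force equal effective temperatures along every dangling tree, and they exclude a nontrivial "movie" temperature. Second, we prove that this model has an anomalous response at every temperature below the spin-glass transition: its long-time susceptibility strictly exceeds the quasi-equilibrium value. In a weak probing field this holds for almost every spin of the giant component.

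## 1. Introduction

Aging systems are commonly classified by the plot of the integrated response χ against the correlation C. Above the Edwards–Anderson plateau q, the plot follows the fluctuation-dissipation theorem (FDT), Tχ = 1 − C. Below the plateau it is expected to be flat in a coarsening system and to keep rising in a glass [2,3]. The excess of Tχ over 1 − q is called the *anomalous response*.

Montanari and Ricci-Tersenghi [1] measured these plots spin by spin in a ferromagnet, a diluted 3-spin model and the Viana–Bray (VB) spin glass. They proposed that connected spins share their time scales and their effective temperature. They also introduced the "movie" temperature (1 − C_i)/χ_i, and argued that a thermometric interpretation requires it to be independent of i. For the VB model their data were inconclusive: some spins looked glassy, while others looked like spins of a coarsening system. Their analytical support was a relation between a spin and its neighbors, valid to lowest order in the couplings.

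Site independence of the effective temperature has also been argued from stochastic stability [4,5], which is an assumption on the dynamics. Analytical treatments of diluted models use approximations or a long-time ansatz [6,7], and large simulations have put even weak ergodicity breaking in doubt [8]. Rigorous work on trees shows that long-time limits are Gibbs measures [9] and describes quenches from biased initial conditions [10]. To our knowledge, neither an anomalous response nor an exact relation between the aging responses of different spins has been proved for a diluted spin glass.

We prove both.

- Theorem 1 replaces the perturbative relation of [1] by an exact one. It holds for all three models, at every positive temperature and in every time sector.
- Theorem 2 shows that the VB model has an anomalous response throughout its spin-glass phase. In a weak probing field, almost no spin of the giant component has a flat plot.

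We use heat-bath rather than Metropolis updates. We do not prove equality of the effective temperatures of two arbitrary spins; for these we obtain only comparison inequalities.

Section 2 fixes the notation. Section 3 presents Theorem 1 and its consequences. Section 4 treats the anomalous response, and Sec. 5 discusses what remains open. The appendices contain the proof of Theorem 1 and of the lemmas used along the way.

## 2. Generalities

We consider Hamiltonians

$$H(\sigma)=-\sum_\alpha J_\alpha\prod_{i\in\alpha}\sigma_i-\sum_i h_i\sigma_i ,\qquad 0<|J_\alpha|\le J_m,$$

at temperature T = 1/β > 0. The couplings are either periodic on $\mathbb Z^d$, or i.i.d. on a sparse Erdős–Rényi graph or hypergraph. The fields are bounded and i.i.d., possibly zero.

The limit N → ∞ is taken first. The system seen from a uniformly chosen site o is then the lattice or a Poisson Galton–Watson (hyper)tree. We write $\mathbb E$ and $\mathbb P$ for the sample average and probability. We use the mass-transport identity $\mathbb E\sum_x F(o,x)=\mathbb E\sum_xF(x,o)$ [11].

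For a finite set Λ, let $\pi_\Lambda$ be the Gibbs average over the spins of Λ with all other spins fixed. Set

$$\phi_x=\pi_x\sigma_x,\qquad \nabla_xf=\tfrac12\big(f|_{\sigma_x=1}-f|_{\sigma_x=-1}\big),$$

$$\mathrm{cov}_x(f,g)=\pi_x(fg)-\pi_xf\,\pi_xg=(1-\phi_x^2)\nabla_xf\,\nabla_xg .$$

Each spin is updated at rate one, and is set to +1 if a fresh uniform variable falls below $(1+\phi_x)/2$. The generator is $L=\sum_xL_x$, with $L_x=\pi_x-1$, and $P_t=e^{tL}$. The initial spins are independent and unbiased, and $\nu_t$ is the law at time t.

A discrepancy crosses a given path of length n within time τ with probability at most $\tau^n/n!$. The number of paths grows at most exponentially. Hence, for A *local* (depending on finitely many spins), $\sum_x\sup_{u\le\tau}\|\nabla_xP_uA\|_\infty<\infty$. Moreover $P_\tau A$ is the uniform limit of $P^\Lambda_\tau A$, where $P^\Lambda$ updates only the spins of Λ.

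For local A and B, the correlation and the linear response to H → H − εB are

$$C(A,B)=\nu_{t_w}[B\,P_{t-t_w}A],\qquad T\chi(A,B)=\int_{t_w}^t ds\sum_x\nu_s[\mathrm{cov}_x(P_{t-s}A,B)].\tag{1}$$

We also define

$$Y(A,B)=\nu_t[AB]-T\chi(A,B),$$

so that FDT reads Y = C. For $A=B=\sigma_i$ we write $C_i$, $\chi_i$ and $Y_i=1-T\chi_i$.

A bar denotes the average over $t\in[t_1,t_1+\Delta]$, where $t_w\le t_1\le t_w+\Delta$ and Δ ≥ 1. The choice $t_1=t_w+\Delta$ is the averaging window of [1]. The *aging limit* is $t_w,\Delta\to\infty$, at arbitrary relative rates.

Throughout, K denotes constants that do not depend on time. They depend on the sample only through the size of the finite neighborhood under consideration.

Let $d_\Lambda$ be the total variation distance between the Gibbs law in Λ and the $\nu_s$-conditional law of $\sigma_\Lambda$, given all other spins. Put

$$I_\Lambda(s)=\sum_{x\in\Lambda}\nu_s[d_x^2],\qquad S_\Lambda(t)=\int_t^\infty I_\Lambda(s)\,ds .$$

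**Lemma 1.** *We have $\mathbb E\,S_{\{o\}}(0)<\infty$ and $\nu_s[d_\Lambda^2]\le KI_\Lambda(s)$. Almost surely, for every finite Λ, $S_\Lambda(0)<\infty$ and $\nu_s[d_\Lambda]\to0$ as s → ∞.*

This is a form of Holley's free-energy argument [12,9]. It is proved in App. A.

## 3. Spins with arbitrary couplings

Call an observable *null* if it is a finite sum of local functions, each annihilated by some $\pi_z$. For local A, the difference $A-\pi_\Lambda A$ is null. Indeed, the dynamics in Λ is irreducible, so this difference equals $\sum_{z\in\Lambda}(1-\pi_z)W$ for a local W.

**Theorem 1.** *For almost every sample:*

*(a) If A is null and B is local, then $\bar C(A,B)$ and $\bar Y(A,B)$ tend to zero as Δ → ∞, uniformly in $t_w\ge0$ and $t_1$.*

*(b) If B is null, then C(A,B) and Y(A,B) tend to zero as $t_w\to\infty$ and $t-t_w\to\infty$, uniformly over local A with |A| ≤ 1.*

*All these quantities are bounded by $K(1+S_\Lambda(0))$ for a fixed finite Λ.*

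The proof is in App. A. By bilinearity, in the aging limit either argument of $\bar C$ or $\bar Y$ can be replaced by a local Gibbs average. In particular, for every spin,

$$\bar C_i=\bar C(\phi_i,\phi_i)+o(1),\qquad 1-T\bar\chi_i=\bar Y(\phi_i,\phi_i)+o(1).\tag{2}$$

The right-hand sides involve only the neighbors of i. Equation (2) is the exact counterpart of the weak-coupling relations in Sec. 6 of [1], and it includes the reaction of the spin on its neighbors.

As a first example, suppose i lies in a finite set whose reversal leaves H unchanged. Then $\sigma_i$ is null, so $\bar C_i\to0$ and $T\bar\chi_i\to1$. Such spins of the 3-spin model do not age, however strongly they are coupled.

### 3.1 Dangling trees

Consider the VB model in zero field. Let the site 0 belong to a finite tree that is attached to the rest of the graph only through the site i. Let $\theta_{0i}$ be the product of tanh βJ along the path from 0 to i. Averaging over the finite tree turns $\sigma_0$ into $\theta_{0i}\sigma_i$. Hence, in the aging limit,

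$$\big(\bar C_0,\;1-T\bar\chi_0\big)=\theta_{0i}^2\,\big(\bar C_i,\;1-T\bar\chi_i\big)+o(1).\tag{3}$$

The two plots are homothetic with center (C, Tχ) = (0, 1). Corresponding chords are parallel, so the two spins have the same effective temperature in every aging time sector.

Equation (3) also decides the question of the movie temperature. At any limit point,

$$\frac{T\bar\chi_0}{1-\bar C_0}-\frac{T\bar\chi_i}{1-\bar C_i}=\frac{(1-\theta_{0i}^2)\,(1-\bar C_i-T\bar\chi_i)}{(1-\bar C_i)(1-\theta_{0i}^2\bar C_i)} .$$

The two movie temperatures agree only if FDT holds. Thus a site-independent movie temperature in the VB model can only be the bath temperature.

### 3.2 Arbitrary pairs of spins

On a tree, a gauge transformation makes all pair couplings positive. It preserves the initial law and any symmetric field law. From now on we use this gauge for the VB model.

Updates made with the same noise then preserve the order between configurations, and $P_t$ and $\pi_\Lambda$ preserve increasing functions. Two facts follow:

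- The integrand of (1) is nonnegative when A and B are increasing.
- Increasing functions are positively correlated under $\nu_t$, by Harris' theorem [13].

For neighbors x and y, let γ > 0 be the minimum of $\nabla_y\phi_x$. Then $\phi_x-\gamma\sigma_y$ is increasing, and in zero field it is odd. Let $\delta\bar\chi=\bar\chi(t_w)-\bar\chi(t_w')$ be the response to a perturbation acting during $[t_w,t_w']$, with $t_w'\le t_1$. Equation (2) and the two facts give

$$\bar C_x\ge\gamma^2\bar C_y-o(1),\qquad \delta\bar\chi_x\ge\gamma^2\,\delta\bar\chi_y-o(1).\tag{4}$$

Iterating along a path, the aging correlations of any two connected spins are comparable, and so are their aging responses. In particular, if one spin has no response in a time sector, then no spin connected to it has any.

## 4. Continuous glasses

Consider the VB model with mean degree c in its spin-glass phase:

$$\lambda\equiv c\,\mathbb E\tanh^2(\beta J)>1 .$$

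We allow a symmetric probing field, present from time zero. As in [1], it is drawn afresh for each thermal history. In this section ⟨·⟩ and χ include the average over this field, while $\mathbb E$ and $\mathbb P$ refer to the graph and couplings. The last bound in Theorem 1 lets us average its conclusions over the field.

Take $t_w=0$ and $t_1=\Delta$, and define

$$\mathcal A_\tau(B)=T\bar\chi(B,B)-\overline{\big\langle B(t)^2-B(t+\tau)B(t)\big\rangle}.$$

For $B=\sigma_i$, in the limit Δ → ∞ followed by τ → ∞, this is the anomalous response $T\chi_i-(1-q_i)$. The definition does not assume that these limits exist.

We treat two cases.

- **(H1)** The law of |J| has a density bounded below by a positive constant on $(0,J_m)$. The field may vanish. Here $\mathbb E^*$ averages over a uniformly chosen bond (oj), and $B=\sigma_o+\mathrm{sign}(J_{oj})\sigma_j$.
- **(H2)** The coupling law is arbitrary, for instance ±J. The field has a density bounded below by a positive constant on $[-2J_m,2J_m]$, for instance a truncated Gaussian of arbitrarily small variance. Here $\mathbb E^*=\mathbb E$ and $B=\sigma_o$.

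**Theorem 2.** *Let λ > 1. There is $h_*>0$ such that the following holds in both cases whenever $\langle|h|\rangle\le h_*$.*

*(i) There is $a_*>0$ such that, for every τ,*

$$\liminf_{\Delta\to\infty}\mathbb E^*\mathcal A_\tau(B)\ge a_* .$$

*In case (H1), $a_*$ does not depend on the field law. In particular the bound holds in zero field.*

*(ii) Suppose also that the field has a density of bounded variation. For every ε > 0 there is δ > 0 such that, for every τ,*

$$\limsup_{\Delta\to\infty}\mathbb P\big(o\text{ is in the giant component and }\mathcal A_\tau(\sigma_o)<\delta\big)\le\varepsilon .$$

The idea is as follows. Without an anomalous response, cutting a bond would not change the state that the dynamics reaches. The branches of the tree would then be independent. Two partially correlated histories would therefore solve the replica-symmetric cavity equation, for any prescribed overlap. We show that this is impossible.

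Tuning the overlap of two runs is an idea of Gamarnik and Sudan [14]. Two-replica recursions on trees were studied by Aldous and Bandyopadhyay [15].

### 4.1 Cutting a bond changes the state

Let $\Lambda_r$ be the ball of radius r around o, and let $m^{(r)}=\pi_{\Lambda_r}\sigma_o$. For a child j of o, let $w_j$ be the function $m^{(r)}$ of the subtree rooted at j. With $\theta_j=\tanh\beta J_{oj}$,

$$m^{(r+1)}=\tanh\Big(\beta h_o+\sum_j\mathrm{artanh}(\theta_jw_j)\Big).\tag{5}$$

We evaluate these functions at time t. Let $\tilde w_j$ be the value that $w_j$ would take if the subtree of j had evolved alone, with the same noise. Given the tree, the $\tilde w_j$ are independent.

**Proposition 3.** *There are $\varepsilon_*>0$ and an integer R such that, for all r, all t and every symmetric field law,*

$$\beta\langle|h|\rangle+\mathbb E\sum_j\langle|w_j-\tilde w_j|\rangle+\mathbb E\langle|m^{(r+1)}-m^{(r)}|\rangle+\mathbb E\langle d_{\Lambda_{r+R+1}}\rangle\ge\varepsilon_* .\tag{6}$$

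The proof uses two lemmas, both proved in App. B. The first keeps the dynamics away from the paramagnetic state. We write |y| for the distance from o to y.

**Lemma 4.** *There is R such that, for all t and all symmetric field laws,*

$$\mathbb E\sum_{|y|=R}\big|\langle\sigma_o(t)\sigma_y(t)\rangle-\theta_{oy}\big|\ge\tfrac14 .$$

Call a law Q of a pair $(w,w')\in[-1,1]^2$ *admissible* if both marginals equal one symmetric law M, and

$$Q(w>a,\,w'>b)\ge Q(w>a)\,Q(w'>b)\quad\text{for all }a,b .$$

A random admissible Q is a *fixed point* if its distribution is preserved by the following operation. Take a Poisson(c) number of independent copies $Q_j$ and independent $\theta_j$. Draw one pair from each $Q_j$, independently. Apply (5) with $h_o=0$ to each coordinate, and return the law of the resulting pair.

**Lemma 5.** *Fix the distribution of M, with $\mathbb E\,\mathrm{Var}\,M>0$. There is $\varepsilon_0>0$ such that no fixed point with this marginal has $0<\mathbb E\,\mathrm{Cov}\,Q<\varepsilon_0$.*

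*Proof of Proposition 3.* Take R from Lemma 4. Suppose that the left side of (6) tends to zero along a sequence of radii, times and field laws. Let $M_n$ be the law of $m^{(r)}$ given the tree; it is symmetric. By compactness we may assume that $M_n$ converges in distribution to some M. Put $q=\mathbb E\,\mathrm{Var}\,M$.

*Case q = 0.* The $\tilde w_j$ tend to zero in mean, and hence so do the $w_j$. By mass transport, the same holds for the analogous variables $w_z$ with |z| = R + 1. Given the spins outside $\Lambda_{r+R+1}$, these variables and the vanishing fields determine the Gibbs law in $\Lambda_R$. Therefore $\pi_{\Lambda_{r+R+1}}(\sigma_o\sigma_y)\to\theta_{oy}$ for |y| = R. Since the last term of (6) vanishes, $\langle\sigma_o\sigma_y\rangle\to\theta_{oy}$ in probability. By dominated convergence this contradicts Lemma 4.

*Case q > 0.* Couple two histories on the same tree along the following path of couplings.

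1. They share fields and initial spins, and share the update noise up to a time s. We decrease s from t to 0.
2. The update noises are independent. Each site independently shares its field and initial spin with probability p, and otherwise draws them separately. We decrease p from 1 to 0.

Let $Q_n$ be the joint law of the two values of $m^{(r)}$ given the tree. It is admissible. Indeed, the conditional probability that $m^{(r)}>a$, given the fields and σ(s), is increasing in both. Increasing functions of the fields and σ(s) are positively correlated, by Harris' theorem at fixed fields and Harris' inequality for the independent fields. In the second stage, condition on the set of shared sites and use the latter inequality alone.

Along the path, $\mathbb E\,\mathrm{Cov}\,Q_n$ moves continuously from $\mathbb E\,\mathrm{Var}\,M_n$ to 0. Fix $0<e<\min(q,\varepsilon_0)$, and choose the coupling so that $\mathbb E\,\mathrm{Cov}\,Q_n=e$.

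Given the tree, the pairs $(\tilde w_j,\tilde w_j')$ are independent, and their laws are i.i.d. copies of $Q_n$. The map (5) is uniformly Lipschitz in $h_o$ and in each $w_j$. So the first three terms of (6) control the mean error made by replacing $m^{(r)}$ with $\tanh\sum_j\mathrm{artanh}(\theta_j\tilde w_j)$, in each history. Any subsequential limit Q of $Q_n$ is therefore an admissible fixed point with $\mathbb E\,\mathrm{Cov}\,Q=e$. This contradicts Lemma 5. ∎

### 4.2 The mean anomalous response

We now prove Theorem 2(i). Let $V_r$ be the set of sites within distance r of the support of B. Let G be any event that depends only on the graph. We claim that

$$\mathbb E\sum_j\langle|w_j-\tilde w_j|\rangle\le\frac{2c\langle|h|\rangle}{J_m}+2c\,\mathbb P^*(G^c)+K_0\,\mathbb E^*\big[1_G\,T\chi(\pi_{V_r}B,B)\big],\tag{7}$$

with $K_0$ independent of r, t and G. The left side equals c times the mean of $|w_j-\tilde w_j|$ on two independent trees joined by a bond (oj). On $G^c$ we bound this difference by 2.

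*Case (H1).* Compare the values s and s + ε of the coupling $J_{oj}$. Both processes lie between the two processes with coupling s and extra fields ±ε on o and j. Since $w_j$ is increasing, its mean absolute change is at most $2\varepsilon\chi^{s}(w_j,B)+O(\varepsilon^2)$ at fixed t. Summing over a fine partition of $[0,J_{oj}]$,

$$\langle|w_j-\tilde w_j|\rangle\le2\int_0^{J_m}\chi^s(w_j,B)\,ds .$$

Let v be the analogue of $w_j$ on the other side of the bond. Then

$$\pi_{V_r}\sigma_j=\frac{w_j+\theta_jv}{1+\theta_jvw_j}.$$

This is increasing in v, and its derivative in $w_j$ is at least $e^{-2\beta J_m}$. Hence $\pi_{V_r}B-e^{-2\beta J_m}w_j$ is increasing, and $\chi(w_j,B)\le e^{2\beta J_m}\chi(\pi_{V_r}B,B)$. The lower bound on the coupling density now gives (7), with $K_0$ independent of the field law.

*Case (H2).* The event $|h_j|>J_m$ contributes at most the first term of (7). Otherwise, the attached and the isolated subtree both lie between the two isolated subtrees in which $h_j$ is replaced by $\pm2J_m$.

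Write $w_j=\tanh(\beta h_j+U)$, where U is increasing in the spins and does not contain $h_j$. For $|h_j|\le2J_m$, increments of $w_j$ and of tanh U are comparable up to a constant. The remaining contribution is therefore at most a constant times

$$\int_{-2J_m}^{2J_m}\chi(w_j,\sigma_j\mid h_j)\,dh_j,$$

computed on the isolated subtree. That subtree has the law of the whole tree, and we apply G to it. The lower bound on the field density gives (7).

Next we identify the last term of (7). For Λ containing the support of B, set $a_\Lambda(B)=T\bar\chi(\pi_\Lambda B,B)\ge0$. Apply Theorem 1(a) to the null observable $B-\pi_\Lambda B$, and use Lemma 1:

$$a_\Lambda(B)=T\bar\chi(B,B)-\overline{\langle B^2\rangle}+\overline{\langle(\pi_\Lambda B)^2\rangle}+o(1).\tag{8}$$

Reversibility of $P^\Lambda$ gives $\pi_\Lambda(BP_\tau^\Lambda B)\ge(\pi_\Lambda B)^2$. Using Lemma 1 again,

$$\mathcal A_\tau(B)\ge a_\Lambda(B)-\zeta-o(1),\qquad \zeta=\|B\|_\infty\|P_\tau B-P^\Lambda_\tau B\|_\infty .\tag{9}$$

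Here ζ ≤ 8, and ζ → 0 as the distance from the support of B to $\Lambda^c$ grows.

Fix integers $r_0$ and n, and let $\hat a$ be the mean of $a_{V_r}(B)$ over $r_0\le r<r_0+n$. Let G be the event that $V_{2(r_0+n)+2}$ has at most $N_0$ sites. On G the constants K are bounded. Mass transport gives $\mathbb E^*[1_GS_{V_r}(0)]<\infty$, because each site lies in $V_r$ for at most $N_0$ roots that satisfy G. The o(1) terms in (8) and (9) therefore vanish in $L^1$ on G.

Now average (6) over t and over these n radii. Its last term vanishes as Δ → ∞, by Lemma 1. Under $\nu_t\pi_{\Lambda_{r_0+n}}$, the variables $m^{(r)}$ with $r\le r_0+n$ form a reversed martingale bounded by 1. So the third term of (6) averages to at most $n^{-1/2}+o(1)$.

Choose $h_*$, n and $N_0$ so that each of $(\beta+2c/J_m)h_*$, $n^{-1/2}$ and $2c\,\mathbb P^*(G^c)$ is at most $\varepsilon_*/4$. Then (7) yields

$$\liminf_{\Delta\to\infty}\mathbb E^*[1_G\,\hat a]\ge a_*\equiv\frac{\varepsilon_*}{4K_0}\qquad\text{for every }r_0 .\tag{10}$$

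Use (9) on G and the bound $\mathcal A_\tau(B)\ge-8$ on $G^c$. Letting $N_0\to\infty$ and then $r_0\to\infty$ proves (i). ∎

### 4.3 From the mean to single spins

We need a version of (4) that also covers the early times.

**Lemma 6.** *For almost every tree, all neighbors x, y and all δ > 0, there are δ′ > 0 and $\Delta_0$ with the following property. Let A be local and increasing, with |A| ≤ 1 and $\nabla_xA=0$; it may depend on the fields. If $\Delta\ge\Delta_0$ and $T\bar\chi(A,\sigma_y)\ge\delta$, then $T\bar\chi(A,\sigma_x)\ge\delta'$.*

*Proof.* Let γ > 0 be a lower bound for $\nabla_y\phi_x$ and $\nabla_x\phi_y$, uniform in the fields. By Lemma 1, $\nu_t[A(\sigma_x-\phi_x)]\to0$ uniformly in A. Theorem 1(b) then provides $s_0$ such that, for all large t,

$$\gamma\,T\chi(A,\sigma_y;t,s_0)\le T\chi(A,\phi_x;t,s_0)\le T\chi(A,\sigma_x;t,0)+\gamma\delta/4 .$$

It remains to treat $[0,s_0]$. Write $f_s=P_{t-s}A$. Flip $\sigma_x$ at time s, and run both copies with the same noise for a time u ≤ 1. The copies stay ordered.

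Except with probability at most $u\deg y$, no neighbor of y is updated. In that case the updates of y do not affect $\nabla_yf_{s+u}$, and with probability at least $\gamma ue^{-u}$ they leave the copies different at y. The two values of $f_{s+u}$ then differ by at least $2\nabla_yf_{s+u}$, evaluated on the unflipped copy. Thus

$$\nu_s[\nabla_xf_s]\ge\gamma ue^{-u}\big(\nu_{s+u}[\nabla_yf_{s+u}]-u\deg y\big).$$

Integrating over s, the contribution of $[0,s_0]$ to $T\chi(A,\sigma_y)$ is at most

$$(1+s_0\deg y)\,u+Ku^{-1}\,T\chi(A,\sigma_x;t,0).$$

Choose u so that the first term is below δ/4. Adding the two contributions and averaging over t proves the lemma. ∎

We also use a result of Luczak and McDiarmid [16]. For c > 1 and ε > 0 there is η > 0 such that, with high probability, every partition of the giant component into two parts of size at least εN cuts at least ηN edges.

Successive neighborhoods of a set have disjoint edge boundaries, and the graph has O(N) edges. So any subset of the giant component of size at least δN lies within a distance ℓ(δ,ε) of all but εN of its sites. Approximating by events that depend on a finite ball transfers this to the tree. That is, let a property of the rooted tree hold, together with survival, with probability at least δ. Then, except with probability ε, an infinite tree contains a site with that property within a distance ℓ of o, where ℓ depends only on δ and ε.

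*Proof of Theorem 2(ii).* Since $t_w=0$, the response $\chi(B,\sigma_x)$ is the field average of $\partial\langle B\rangle/\partial h_x$. Integration by parts bounds $T\bar\chi(B,B)$ by a constant $K_1$ that depends only on T and the total variation of the field density.

By (8), $\hat a\le K_1+o(1)$ in $L^1$ on G. Then (10) gives

$$\liminf_{\Delta\to\infty}\mathbb P^*(\hat a\ge a_*/2)\ge\frac{a_*}{2K_1}.$$

If the tree is contained in $V_{r_0}$, then $\hat a=0$. For large $r_0$ we may therefore restrict this event to infinite trees, losing at most half of the bound. In case (H1) the endpoints of the bonds concerned also have density bounded below, because degrees have a finite second moment.

Apply the expansion property with error ε/2. The resulting distance ℓ does not depend on $r_0$ or Δ; take $r_0>2\ell+2$. Outside the exceptional event, an infinite tree contains sites y, z within distance ℓ + 1 of o, and a set $\Lambda\supset\Lambda_{r_0-\ell}$, such that

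$$T\bar\chi(\pi_\Lambda\sigma_y,\sigma_z)\ge a_*/8 .$$

The set Λ belongs to a finite list that does not depend on Δ.

Move y to o one step at a time, using that $\pi_\Lambda\sigma_x-\gamma\pi_\Lambda\sigma_y=\pi_\Lambda(\phi_x-\gamma\sigma_y)$ is increasing for neighbors x, y. Then move z to o by Lemma 6. For large Δ this gives $a_\Lambda(\sigma_o)\ge\delta_1$, where $\delta_1>0$ depends on the tree and on ℓ, but not on $r_0$.

Choose δ with $\mathbb P(\delta_1<3\delta)\le\varepsilon/4$. Given τ, choose $r_0$ so large that, with probability at least 1 − ε/4, we have ζ ≤ δ for every such Λ. Equation (9) with $B=\sigma_o$ completes the proof. ∎

## 5. Discussion

Three questions left open for the VB model in [1] can now be answered for heat-bath dynamics.

1. Under the hypotheses of Theorem 2(ii), the giant component does not split into glassy spins and spins with a flat plot. A spin can still look flat, since by (3) its anomalous response can be reduced by an arbitrarily small factor $\theta_{0i}^2$.
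2. The alignment of (3), along a line through (C, Tχ) = (0, 1), is exact on dangling trees at any coupling. It is also the alignment expected in coarsening systems. Observing it for a pair of spins therefore does not identify the dynamic class.
3. No site-independent movie temperature exists once FDT is violated. Yet the pairs of spins that show this have exactly equal effective temperatures.

Some limitations remain. In strictly zero field, Theorem 2 concerns the two-spin observable B and requires continuously distributed couplings. The constant $a_*$ comes from a compactness argument and is not explicit.

The theorem also does not say at which times the anomalous response is acquired. If the response to the initial transient dies out, as assumed in [2], it comes from the aging regime. In the scenario of [8] it could come from the transient. Our proofs hold in either case. Finally, equality of the effective temperatures of two sites in the 2-core remains open.

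## Appendix A. Entropy estimates

Bounding FDT violations by entropy production goes back to Cugliandolo, Dean and Kurchan [17]. Their bound need not be small on aging time scales. The estimates below show that, for null observables, a finite total entropy production suffices.

### A.1 Proof of Lemma 1

Consider a finite system with Gibbs measure μ. Let $\rho=d\nu_s/d\mu$, and let D denote relative entropy. Jensen's and Pinsker's inequalities give

$$-\frac{d}{ds}D(\nu_s\|\mu)=\sum_x\mu[(\rho-\pi_x\rho)\log\rho]\ge\sum_xD(\nu_s\|\nu_s\pi_x)\ge2\sum_x\nu_s[d_x^2].$$

The initial value satisfies $D(\nu_0\|\mu)\le2\beta\max|H|$, whose mean is O(N). Moreover

$$4\nu_s[d_o^2]=\sup_g\nu_s[2g(\sigma_o-\phi_o)-g^2],$$

where g ranges over local functions not involving $\sigma_o$. This quantity is lower semicontinuous under local convergence, so Fatou's lemma gives $\mathbb ES_{\{o\}}(0)<\infty$. By mass transport, $S_{\{x\}}(0)$ is almost surely finite for all x.

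One sweep of updates through Λ reaches each configuration of Λ with probability at least 1/K. It therefore contracts the distance $d_\Lambda$ by a factor at most 1 − 1/K. It moves the conditional law by at most $\sum_{x\in\Lambda}\nu_s[d_x\mid\sigma_{\Lambda^c}]$. Hence $d_\Lambda$ is at most K times this sum, which gives $\nu_s[d_\Lambda^2]\le KI_\Lambda(s)$.

Finally, $\nu_s[d_x]=\|\nu_s-\nu_s\pi_x\|_{TV}$, and the commutator $[L,\pi_x]$ is bounded. Therefore $\nu_{s+u}[d_x]\le\nu_s[d_x]+Ku$. A nonnegative square-integrable function with this property tends to zero. ∎

### A.2 Proof of Theorem 1(a)

Write $\|F\|_s^2=\nu_s[F^2]$ and

$$\mathcal E_s(F)=\nu_s[LF^2-2FLF]=2\sum_x\nu_s[(1-\sigma_x\phi_x)(\nabla_xF)^2].$$

Then $\|F-\pi_zF\|_s\le K\sqrt{\mathcal E_s(F)}$. If $\pi_zW=0$, conditioning on all spins except z gives

$$|\nu_s[W\pi_zF]|\le K\|W\|_\infty\big(\|F\|_s+\sqrt{\mathcal E_s(F)}\big)\sqrt{\nu_s[d_z^2]} .\tag{11}$$

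By linearity, assume $\pi_zA=0$. Let Λ contain z and the support of B. Put $t_2=t_1+\Delta$ and

$$F_s=\int_{\max(s,t_1)}^{t_2}P_{t-s}A\,dt,\qquad\eta=\Delta^{-1/2}\int_{t_w}^{t_2}\sqrt{I_\Lambda(s)}\,ds .$$

For every $s_0$, we have $\eta\le Ks_0\Delta^{-1/2}+\sqrt{2S_\Lambda(s_0)}$. So η → 0 uniformly in $t_w$, and $\eta^2\le2S_\Lambda(0)$.

Differentiating $\|F_s\|_s^2$ and using $F_{t_2}=0$,

$$\|F_s\|_s^2+\int_s^{t_2}\mathcal E_u(F_u)\,du=2\int_{\max(s,t_1)}^{t_2}\nu_u[AF_u]\,du .$$

Splitting $F=(F-\pi_zF)+\pi_zF$ and using (11),

$$|\nu_u[AF_u]|\le K\sqrt{\mathcal E_u(F_u)}+K\|F_u\|_u\sqrt{I_\Lambda(u)} .$$

Let $Z=\sup_s\|F_s\|_s^2+\int\mathcal E_s(F_s)\,ds$, with s ranging over $[t_w,t_2]$. Cauchy–Schwarz gives $Z\le K\sqrt{Z\Delta}\,(1+\eta)$, that is,

$$Z\le K\Delta(1+\eta)^2 .$$

This is a nonstationary version of the Kipnis–Varadhan bound [18]. It implies

$$|\bar C(A,B)|=\frac{|\nu_{t_w}[BF_{t_w}]|}{\Delta}\le K(1+\eta)\Delta^{-1/2}.$$

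For the response, put $f_s=P_{t-s}A$ and use the identity

$$L_x(fB)-BL_xf=\mathrm{cov}_x(f,B)+\pi_xf\,L_xB .$$

Integrating $\frac{d}{ds}\nu_s[f_sB]$ from $t_w$ to t, and averaging over t,

$$\bar Y-\bar C=\frac1\Delta\int_{t_w}^{t_2}ds\sum_{x\in\Lambda}\nu_s[\pi_xF_s\,L_xB].$$

Since $\pi_xL_xB=0$, estimate (11) applies and gives

$$|\bar Y-\bar C|\le K(1+\eta)\big(\eta+\sqrt{S_\Lambda(0)/\Delta}\big).$$

Both bounds vanish as Δ → ∞, and both are at most $K(1+S_\Lambda(0))$. ∎

### A.3 Proof of Theorem 1(b)

Assume $\pi_zB=0$ and |A| ≤ 1. No constant below depends on A. Let Λ contain z, its neighbors and the support of B. With $f_s=P_{t-s}A$, we have $\frac d{ds}\nu_s[f_s^2]=\mathcal E_s(f_s)$, and hence

$$\int_0^t\mathcal E_s(f_s)\,ds\le1 .\tag{12}$$

For $x\notin\Lambda$, the operator $L_x$ commutes with $\pi_z$ and with multiplication by B. Therefore

$$\frac d{ds}\nu_s[\pi_z(f_sB)]=\sum_x\nu_s[\mathrm{cov}_x(f_s,B)]+\nu_s[\mathcal Df_s],\tag{13}$$

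where

$$\mathcal Df=\sum_{x\in\Lambda}\big\{L_x\pi_z(fB)-\pi_z(BL_xf)-\mathrm{cov}_x(f,B)\big\}.$$

For fixed spins outside Λ, the operator $\mathcal D$ annihilates constants. Also $\pi_\Lambda\mathcal Df=0$, because $\pi_\Lambda L_x=0$ and $\pi_\Lambda(BL_xf)=-\pi_\Lambda\mathrm{cov}_x(f,B)$. Consequently

$$\big|\nu_s[\mathcal Df\mid\sigma_{\Lambda^c}]\big|\le K\,d_\Lambda\,\mathrm{osc}_\Lambda f ,$$

where $\mathrm{osc}_\Lambda$ is the oscillation over the spins of Λ.

Let $p_0$ be the smallest Gibbs probability of a configuration of Λ. There are two possibilities.

- If $d_\Lambda\le p_0/2$, every configuration has conditional probability at least $p_0/2$. Then $(\mathrm{osc}_\Lambda f)^2\le K\sum_{x\in\Lambda}\nu_s[(\nabla_xf)^2\mid\sigma_{\Lambda^c}]$.
- Otherwise $\mathrm{osc}_\Lambda f\le2\le Kd_\Lambda$.

Thus $|\nu_s[\mathcal Df_s]|\le K\big(\sqrt{I_\Lambda\,\mathcal E_s(f_s)}+I_\Lambda\big)$. Integrating (13) and using (12),

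$$|Y(A,B)-C(A,B)|\le K\Big(\nu_t[d_z]+\nu_{t_w}[d_z]+\sqrt{S_\Lambda(t_w)}+S_\Lambda(t_w)\Big).$$

This vanishes as $t_w\to\infty$, and it gives the stated bound on Y.

It remains to show that C(A,B) → 0. Fix $\tau\le t-t_w$, and put $b_u=P_uB$. Then

$$\frac d{du}\nu_{t_w+u}[b_uf_{t_w+u}]=\sum_x\nu_{t_w+u}\big[\mathrm{cov}_x(f,b)+(f+\pi_xf)L_xb\big].$$

The x-th bracket is annihilated by $\pi_x$ and is bounded by $5\|\nabla_xb_u\|_\infty$. By Lemma 1 and dominated convergence, the integral over $u\in[0,\tau]$ vanishes as $t_w\to\infty$. Hence

$$|C(A,B)|\le\nu_{t_w+\tau}\big[|P_\tau B|\big]+o(1).$$

By Lemma 1, every weak limit μ of $\nu_s$ is a Gibbs measure, so $P_\tau$ is self-adjoint on $L^2(\mu)$. The spectral theorem gives

$$\mu[(P_\tau B)^2]=\mu[B(1-\pi_z)P_{2\tau}B]\le K\,\mu[P_{2\tau}B\,(-L)P_{2\tau}B]^{1/2}\le K\tau^{-1/2}.$$

Letting τ → ∞ concludes the proof. ∎

## Appendix B. Calculations on the tree

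### B.1 Proof of Lemma 4

This is a weighted Galton–Watson version of the correlation bound for functions of independent noise on regular trees [19].

Given the tree, $\sigma_x(t)$ is a mean-zero function of independent data attached to the sites. Write its orthogonal Efron–Stein decomposition as $\sum_E\sigma_x^E$, where E runs over finite nonempty sets of sites. Put

$$\psi(x,z)^2=\sum_{E\ni z}\frac{\langle(\sigma_x^E)^2\rangle}{|E|}.$$

Then $\sum_z\psi(x,z)^2=1$. By Cauchy–Schwarz, $\langle\sigma_o\sigma_y\rangle\le\sum_z\psi(o,z)\psi(y,z)$.

Let $W_k(v)$ be the sum of $\theta_{vy}^2$ over the sites y at distance k from v. Call y *good* if |y| = R and $W_k(v)\le R^4\lambda^k$ for all k ≤ R and all v on the path from o to y.

The total weight is $\mathbb E\sum_{|y|=R}\theta_{oy}^2=\lambda^R$. Under this weighting, each vertex of the path carries an independent Galton–Watson tree. Since λ > 1, the mean of $W_k(v)$ is then at most $(R+1)\lambda^k$. Markov's inequality gives

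$$\mathbb E\sum_{y\ \rm good}\theta_{oy}^2\ge\lambda^R\Big(1-\frac{(R+1)^3}{R^4}\Big).\tag{14}$$

Given y and z, let v be the vertex of the path closest to z, and let k = |v|. Then

$$\theta_{oy}\psi(o,z)\psi(y,z)\le\frac{\lambda^{R/2}}2\Big[\psi(o,z)^2\frac{\theta_{vy}^2}{\lambda^{R-k}}+\psi(y,z)^2\frac{\theta_{ov}^2}{\lambda^{k}}\Big].$$

After summing over z and good y, the two terms have equal expectation, by mass transport. In the first term, z and k determine v, and the sum of $\theta_{vy}^2\lambda^{k-R}$ over good y is at most $R^4$. Hence

$$\mathbb E\sum_{y\ \rm good}\theta_{oy}\langle\sigma_o\sigma_y\rangle\le(R+1)R^4\lambda^{R/2}.\tag{15}$$

For large R, the right side of (14) exceeds that of (15) by more than 1/4. Since $0\le\theta_{oy}\le1$, the lemma follows. ∎

### B.2 Proof of Lemma 5

Iterate the fixed-point equation k times. The sites y at depth k carry i.i.d. laws $Q_y$, and the value at the root is a function F of the variables $w_y$. In this proof, brackets average over these variables, while $\mathbb E$ averages over the tree, the couplings and the laws.

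As a function of a single $w_y$, F is an increasing Möbius map. Its denominator is $1+m\theta_yw_y$, where |m| ≤ 1 and $\theta_y$ belongs to the bond joining y to its parent. With $D_y=\partial_yF|_{w_y=0}$ and $\Gamma=(1-\tanh\beta J_m)^{-2}$, it follows that

$$\Gamma^{-1}D_y\le\partial_yF\le\Gamma D_y .\tag{16}$$

Put $\alpha_y=\langle D_y\rangle$ and $\Sigma_k=\mathbb E\sum_{|y|=k}\alpha_y^2$. The sequence $\Sigma_k$ depends on the fixed point only through the distribution of M.

*Step 1: $\Sigma_k\to0$.* Let $g_y(w)=\langle F\mid w_y=w\rangle$. Subtracting the chord through w = ±1 and using (16),

$$g_y(w)=\text{const}+bw+\rho(w),\qquad b\ge\alpha_y/\Gamma,\qquad|\rho(w)|\le\Gamma\alpha_y(1-|w|).$$

Extend the tree by one generation, and suppose that y has 3n children. Split them into three equal groups. Let $U_1,U_2,U_3$ be the sums of $\mathrm{artanh}(\theta_zw_z)$ over the groups, so that $w_y=\tanh(U_1+U_2+U_3)$. The variable

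$$\xi=\prod_{i=1}^3\frac{U_i}{\langle U_i^2\rangle^{1/2}}$$

has unit norm and is orthogonal to every function of a single $w_z$.

The summands are bounded and symmetric, with positive mean variance. Let n → ∞. For almost every sequence of laws and couplings, the central limit theorem gives $\langle(1-|w_y|)^2\rangle\to0$ and

$$\langle w_y\xi\rangle\to\langle\mathrm{sign}(G_1+G_2+G_3)\,G_1G_2G_3\rangle=-\frac{2}{3\sqrt{6\pi}}\ne0,$$

where the $G_i$ are independent standard Gaussians.

Fixing n large, we obtain an event of positive probability on which $|\langle g_y\xi\rangle|\ge\kappa\alpha_y$, for a constant κ > 0. This event involves only the children of y, so it is independent of $\alpha_y$. On it, Bessel's inequality gives

$$\mathrm{Var}\,g_y\ge\sum_{z\ \text{child of}\ y}\mathrm{Var}\,g_z+\kappa^2\alpha_y^2 .$$

Off the event, the same inequality holds without the last term.

The numbers $v_k=\mathbb E\sum_{|y|=k}\mathrm{Var}\,g_y$ therefore lie in [0,1] and satisfy $v_k-v_{k+1}\ge\kappa'\Sigma_k$, with κ′ > 0. Hence $\sum_k\Sigma_k<\infty$.

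*Step 2: small overlaps contract.* For an admissible law and Lipschitz functions f and g, Hoeffding's covariance formula [20] gives

$$|\mathrm{Cov}(f(w),g(w'))|\le\|f'\|_\infty\|g'\|_\infty\,\mathrm{Cov}\,Q .$$

Replace the laws $Q_y$ by the products of their marginals, one leaf at a time. At the end, the covariance at the root is zero. By (16), the step at y changes it by at most

$$\Gamma^2\,\mathrm{Cov}\,Q_y\;\langle D_yD_y'\rangle ,$$

where the bracket involves only the other leaves.

The derivatives of $D_y$ are uniformly bounded, because $D_y/\theta_y$ is a covariance of two Ising spins. The same replacement argument therefore gives

$$\langle D_yD'_y\rangle\le\alpha_y^2+K_2\sum_{z\ne y}\mathrm{Cov}\,Q_z,$$

with $K_2$ depending only on $\beta J_m$.

Let $e=\mathbb E\,\mathrm{Cov}\,Q$, and let $N_k$ be the number of leaves. The law $Q_y$ is independent of the other leaves and of the tree. Taking expectations,

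$$e\le\Gamma^2e\,\big(\Sigma_k+K_2\,e\,\mathbb EN_k^2\big).$$

By Step 1 we can choose k with $\Gamma^2\Sigma_k\le1/2$. Then either e = 0 or $e\ge\varepsilon_0\equiv(2\Gamma^2K_2\,\mathbb EN_k^2)^{-1}$. ∎
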